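\documentclass[aps,prd,onecolumn,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\zb}{\bar z}
\newcommand{\eps}{\epsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\oa}{\otimes_a}
\newcommand{\ob}{\otimes_b}

\begin{document}

\title{Drell-Yan Rapidity Distribution beyond Leading Power:\\
Threshold Logarithms at Third, Fourth and All Orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest logarithms of $1-z_a$ in the partonic Drell-Yan
rapidity distribution, with exact dependence on both momentum fractions $z_a$
and $z_b$. They include the terms that are regular in both variables and lie
beyond the reach of leading-power factorization. We show that dividing by the
coefficient functions of deep-inelastic scattering on one beam removes all
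double logarithms, at every order in the coupling and every power of $1-z_a$.
This fixes the three highest logarithms at N$^3$LO and at N$^4$LO in terms of
known functions. The leading logarithm is summed to all orders in closed form
for the quark-antiquark, quark-gluon, gluon-gluon and distinct-flavour
quark-quark channels.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of the Drell-Yan rapidity distribution are among the main
constraints on the quark densities of the proton, and their accuracy calls for
theory beyond next-to-next-to-leading order (NNLO). A fit of parton
distribution functions (PDFs) evaluates the prediction many times, so it is
best served by the partonic coefficient functions. These depend on two momentum
fractions, $z_a$ and $z_b$. At large rapidity one of them is forced towards
unity and its logarithms become large.

The coefficient functions are known analytically at NLO~\cite{AEM} and
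NNLO~\cite{ADMP}. At N$^3$LO the inclusive cross section is known
analytically~\cite{DDM}. The rapidity distribution at this order was computed
numerically by Chen et al.~\cite{Chen} with $q_T$-subtraction, and fiducial
predictions followed~\cite{fid}. Analytic information beyond NNLO has come from
expansions. These cover the soft limit~\cite{soft}, its first
correction~\cite{NSV}, and the leading power in $1-z_a$ at arbitrary
$z_b$~\cite{LMT,EMV,DFRT}. Recently Devoto, Mistlberger and Vita~\cite{DMV}
obtained all N$^3$LO terms that are singular at $z_a=1$ or at $z_b=1$. The
remainder, regular in both variables, is not controlled by that result. It grows
like $\ln^4(1-z_a)$ at N$^3$LO and like $\ln^6(1-z_a)$ at N$^4$LO, and it makes
up the whole gluon-gluon channel.

Two earlier lines of work are closest to ours. For Higgs production at N$^3$LO,
Dulat, Mistlberger and Pelloni~\cite{DMP} fixed the higher logarithms of the
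rapidity distribution exactly, from the cancellation of infrared poles and the
two-loop single-emission term. For inclusive observables, Moch and
Vogt~\cite{MV} and Soar et al.~\cite{SMVV} observed at fixed orders that
physical evolution kernels contain only single logarithms at all powers of
$1-z$. Vogt~\cite{Vogt} then found the off-diagonal double logarithms of
deep-inelastic scattering (DIS) to all orders at the first power of $1-z$; see
also~\cite{ASV,Beneke} and, for the inclusive Drell-Yan cross
section,~\cite{incl}.

In this Letter we combine these ideas and solve the pole-cancellation conditions
for the rapidity distribution at all orders. At order $\alpha_s^n$ and for
$z_a,z_b<1$ there are $2n-1$ coefficients of powers of $\ln(1-z_a)$. We show
that the highest $n-1$ of them follow from lower orders of Drell-Yan and DIS,
and that the next one needs only the amplitude with a single emitted parton. We
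obtain three logarithms at N$^3$LO and at N$^4$LO, and closed all-order
expressions for the leading one. To our knowledge these are the first results
for the regular part of the Drell-Yan rapidity distribution beyond NNLO that are
exact in both variables. We treat photon exchange and massless quarks.

\section{DIS-Scheme Factorization at All Powers}

We write the distribution in the di-lepton mass $Q$ and rapidity $Y$ as
\begin{equation}
\frac{d^2\sigma}{dQ^2dY}=\frac{4\pi\alpha_{\rm em}^2}{3N_cQ^2E_{\rm CM}^2}
\sum_{i,j}\int\frac{dz_a}{z_a}\frac{dz_b}{z_b}\,C_{ij}(z_a,z_b)\,
f_i\Big(\frac{x_a}{z_a}\Big)f_j\Big(\frac{x_b}{z_b}\Big),
\qquad x_{a,b}=\frac{Qe^{\pm Y}}{E_{\rm CM}} .
\end{equation}
We use the $\overline{\rm MS}$ scheme in $d=4-2\eps$ with $\mu_R=\mu_F=Q$, and
expand every quantity as $C=\sum_na^nC_n$ with $a=\alpha_s/4\pi$. The Born term
is $e_i^2\delta_{j\bar\imath}\,\delta(1-z_a)\delta(1-z_b)$. Let $\zb=1-z_a$ and
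$L=\ln\zb$. For $z_a,z_b<1$,
\begin{equation}
C_n=\sum_kL^k\,c_{n,k}(z_a,z_b),
\end{equation}
where $c_{n,k}$ is a Laurent series in $\zb$ with at most a simple pole.
Leading-power factorization gives the residues of $c_{n,k}$ at $z_a=1$ and
$z_b=1$. Our aim is the whole function. The symbol $\cO(L^k)$ denotes terms with
at most $k$ logarithms, at any power of $\zb$. Exchanging the beams gives the
logarithms of $1-z_b$.

When a single parton of momentum $k$ is emitted, the invariants $s$ and
$t_{a,b}=(p_{a,b}-k)^2$ and the phase-space Jacobian are
\begin{equation}
s=\frac{Q^2}{z_az_b},\quad
t_a=-s\,\frac{z_a(1-z_b^2)}{z_a+z_b},\quad
t_b=-s\,\frac{z_b(1-z_a^2)}{z_a+z_b},\quad
J=\frac{2z_az_b(1+z_az_b)}{(z_a+z_b)^2}.
\end{equation}
Let $\sum_la^{l+1}\cV_l$ be the averaged, ultraviolet-renormalized squared
amplitude for this process. We normalize it so that $C_1=J\cV_0$ for
$z_a,z_b<1$. In four dimensions
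\begin{equation}
\label{eq:tree}
\cV_{0,q\bar q}=2C_Fe_q^2\,\frac{t_a^2+t_b^2+2sQ^2}{t_at_b},\qquad
\cV_{0,qg}=2T_Fe_q^2\,\frac{s^2+t_b^2+2Q^2t_a}{-s\,t_b},
\end{equation}
and $\cV_{0,gq}$ follows from $t_a\leftrightarrow t_b$. The one-loop splitting
matrix $P$ is normalized by $df_k/d\ln Q^2=a\sum_if_i\otimes P_{i\to k}+\dots$.
For $z<1$,
\begin{equation}
P_{q\to q}=2C_F\frac{1+z^2}{1-z},\qquad
P_{g\to q}=2T_F\big[z^2+(1-z)^2\big],\qquad
P_{q\to g}=2C_F\frac{1+(1-z)^2}{z}.
\end{equation}
We set $\Pi=P_{q\to g}\otimes P_{g\to q}$, $C_q=C_F$ and $C_g=C_A$.

We also need a complete set of DIS observables. We take the charged-current
structure functions $F_2$ for the charge-conjugation even combinations of quark
PDFs and $F_3$ for the odd ones. For the gluon we take the structure function
$F_\phi$ of a scalar coupled to $G^{\mu\nu}G_{\mu\nu}$. In the parton basis
their coefficient functions form a matrix $D_{ik}=\delta_{ik}+\cO(a)$, whose
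first index is the incoming parton. It is known exactly through three
loops~\cite{VVM,MVV,SMVV}.

\paragraph*{Inputs.} The derivation uses two standard properties of
perturbative QCD. The first is mass factorization. The ultraviolet-renormalized
partonic Drell-Yan and DIS cross sections, $W$ and $T$, satisfy
\begin{equation}
\label{eq:mf}
W=\Gamma\oa C\ob\Gamma,\qquad T=\Gamma\otimes D .
\end{equation}
Here $C$ and $D$ are finite as $\eps\to0$, and $\Gamma-1$ contains only poles.
The products $\oa$ and $\ob$ are Mellin convolutions on one beam, including the
sum over the flavour index of that beam.

The second is the expansion by regions~\cite{BS}. We say that a series $F$ has
\emph{region form} if
\begin{equation}
\label{eq:reg}
F_n=F_n^{[0]}\,\delta(\zb)+\sum_{r=1}^n\zb^{-r\eps}F_n^{[r]}(\zb,\eps),
\end{equation}
where $F_n^{[r]}$ is a Laurent series in $\zb$ with at most a simple pole. The
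coefficients may have poles in $\eps$ and may be distributions in $z_b$. Both
$W$ and $T$ have region form, with $r$ the number of loop and phase-space
momenta that are not hard. For colour-singlet production see Eq.~(2.15) of
Ref.~\cite{EMV} and Eq.~(4) of Ref.~\cite{DMP}, and for DIS see
Refs.~\cite{ASV,Beneke}.

The origin of Eq.~\eqref{eq:reg} is the same at every power of $\zb$. The
radiation carries at most a fraction $\zb$ of the large light-cone momentum of
$p_a$, so every emitted parton is soft or collinear to $p_b$. Hard loops are
Taylor expanded in $\zb$. The other momenta see $p_a$ only as an eikonal
direction, and boost invariance leaves $\zb Q^2$ as their only scale. Each of
them therefore gives a factor $\zb^{-\eps}$. In DIS the same role is played by
the invariant mass of the final state.

The terms with $r=0$ are purely virtual. Thus $W^{[0]}\propto\delta(1-z_b)$,
and $T^{[0]}=h$ is diagonal, with $h_i$ the square of the renormalized spacelike
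form factor of parton $i$. (We renormalize the axial current so that this also
holds for $F_3$.) As usual for the method of regions, we take
Eq.~\eqref{eq:reg} as an input. The rest of the derivation is algebra.

\paragraph*{Single logarithms.} The Mellin transform of $\zb^{p-1-r\eps}$ is
$N^{r\eps-p}$ times a power series in $1/N$. Region form therefore means that
$F_n(N)$ is a polynomial of degree at most $n$ in $N^\eps$, whose coefficients
are power series in $1/N$ and whose $r=0$ term is independent of $N$. This
property is preserved by convolution, with the indices $r$ adding, and by
inversion of a series that starts with $1$.

\emph{Lemma. Let $F$ have region form and be finite as $\eps\to0$. Then for
$\zb>0$ the limit of $F_n$ is a polynomial of degree at most $n-1$ in $L$, and
for $1\le r\le n$}
\begin{equation}
\label{eq:lemma}
F_n\big|_{L^{n-r}}=\lim_{\eps\to0}\eps^{n-r}\sum_{v=1}^r
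\binom{n-v}{r-v}F_n^{[v]} .
\end{equation}

To prove this, put $X=(1-\zb^{-\eps})/\eps=L+\cO(\eps)$ and rewrite
Eq.~\eqref{eq:reg} as $F_n=\zb^{-\eps}\sum_{m=0}^{n-1}\kappa_mX^m$. Work at a
fixed power of $\zb$. If any $\kappa_m$ had a pole in $\eps$, the highest pole of
$F_n$ would be a non-zero polynomial in $L$. So all $\kappa_m$ are regular, and
$F_n\to\sum_m\kappa_m(0)L^m$. Expanding $X^m$ gives
$F_n^{[v]}=(-1)^{v-1}\sum_m\binom{m}{v-1}\kappa_m\eps^{-m}$. Moreover
\begin{equation}
\sum_{v=1}^r(-1)^{v-1}\binom{m}{v-1}\binom{n-v}{r-v}=\binom{n-1-m}{r-1},
\end{equation}
since both sides are the coefficient of $t^{n-r}$ in $t^m(1+t)^{n-1-m}$. The
right side vanishes for $m>n-r$ and equals one for $m=n-r$. This proves
Eq.~\eqref{eq:lemma}.

We now pass to a DIS scheme~\cite{AEM} on beam $a$ only, and define
\begin{equation}
\label{eq:K}
K\equiv D^{-1}\oa C=T^{-1}\oa W\ob\Gamma^{-1}.
\end{equation}
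The first expression is finite. The second has region form, because the
remaining factor $\Gamma^{-1}$ acts on beam $b$ and does not depend on $z_a$. The
lemma therefore gives our central relation: in every channel and at every order,
\begin{equation}
\label{eq:main}
C=D\oa K,\qquad K_n=L^{n-1}k_n(z_a,z_b)+\cO(L^{n-2})\quad\text{for }z_a<1 .
\end{equation}
All double logarithms of the rapidity distribution are thus those of DIS. By
Eq.~\eqref{eq:lemma}, the coefficient of $L^{n-r}$ in $K_n$ involves only
regions with at most $r$ non-hard momenta.

\paragraph*{The coefficients $k_n$.} The $r=1$ part of Eq.~\eqref{eq:K} is
\begin{equation}
K^{[1]}=U\ob\Gamma^{-1},\qquad
U=h^{-1}W^{[1]}-h^{-1}T^{[1]}h^{-1}W^{[0]} .
\end{equation}
The lemma gives $\eps^{n-1}K_n^{[1]}\to k_n$. The highest poles of $\Gamma$ are
summed by $(1+\beta_0a/\eps)^{-P/\beta_0}$, with $\beta_0=(11C_A-2n_f)/3$. Hence
$u_n=\lim_{\eps\to0}\eps^{n-1}U_n$ exists, and
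$\sum_nk_nt^n=(\sum_nu_nt^n)\ob(1+\beta_0t)^{P/\beta_0}$. In particular
\begin{equation}
\label{eq:k23}
k_2=u_2+k_1\ob P,\qquad
k_3=u_3+k_2\ob P-\tfrac12\,k_1\ob(P\otimes P+\beta_0P).
\end{equation}

For $z_b<1$ the second term of $U$ vanishes, and $W^{[1]}$ describes one emitted
parton with hard loops only. Let $\tau=\ln(-t_b/Q^2)$. The amplitude $\cV_l$ is a
sum of terms $e^{-r\eps\tau}$, $0\le r\le l$, each multiplied by a series in
$t_b$. Its hard part, $r=0$, is therefore
\begin{equation}
\label{eq:hard}
\cV_l^{\rm h}=\prod_{r=1}^l\Big(1+\frac{\partial_\tau}{r\eps}\Big)\cV_l ,
\end{equation}
where $\partial_\tau$ acts only on the explicit logarithms. Apart from
$\zb^{-\eps}$, the phase space contributes $J[1+\cO(\eps)]$, independently of
$l$. Writing $h_i=1+ah_{i,1}+a^2h_{i,2}+\dots$ for the parton on beam $a$, we
obtain for $z_b<1$
\begin{equation}
\label{eq:u3}
u_3=J\lim_{\eps\to0}\eps^2\Big[\cV_2^{\rm h}-h_{i,1}\cV_1^{\rm h}
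+(h_{i,1}^2-h_{i,2})\cV_0\Big].
\end{equation}
This needs $\cV_2$ through $\eps^0$, $\cV_1$ through $\eps^1$ and $\cV_0$ through
$\eps^2$. These amplitudes~\cite{amps} and the form factors~\cite{GHM} are known.
In channels with no single-emission process, such as $qq'$, all $u_n$ vanish for
$z_b<1$.

\paragraph*{Leading logarithms of DIS at all powers.} To sum Eq.~\eqref{eq:main}
we need the leading logarithms of $D$ with exact $z$ dependence. We work in
Mellin space, with $\ell=\ln N$ and $x=a\ell^2$. Give $\ell$ and $1/\eps$ weight
one, so that $N^\eps$ has weight zero. The \emph{deficit} of a term of order
$a^n$ is $2n$ minus its weight. Call a term \emph{suppressed} if it carries a
power of $1/N$ or is off-diagonal in flavour.

Let $\beta=-\eps a-\beta_0a^2-\dots$, so that
$\beta\partial_a\Gamma=\Gamma P(a)$ with $P(a)$ the all-order splitting matrix.
The physical kernel
\begin{equation}
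R=T^{-1}\beta\partial_aT=D^{-1}\big[P(a)D+\beta\partial_aD\big]
\end{equation}
has region form and is finite. The proof of the lemma, with $(N^\eps-1)/\eps$ in
place of $X$, shows that $R_n$ has weight at most $n$. Its $r=0$ part is diagonal
and independent of $N$. Its suppressed terms therefore contain an overall factor
$N^\eps$ and have weight at most $n-1$.

Now solve $\beta\partial_aT=TR$ iteratively. Each step inserts either
$a^mR_m/\eps$ or $a^{k+1}\beta_k/\eps$. The former has deficit at least $m-1$,
and at least $m$ if it is suppressed. The latter has deficit $2k+1$. So all
deficits are non-negative. The terms of deficit zero and the suppressed terms of
deficit one are generated by $R_1$ alone, which gives $T\simeq\exp(aT_1)$.

The same is true of the element $q\to q'$ between different flavours, which
starts at deficit two. The only competing insertion is the $q\to q'$ element of
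$R_2$. At this order the transition needs three final-state partons, so that
element has only an $r=2$ term. It then has weight zero and the insertion has
deficit three.

Let $p_{ik}(N)$ be the part of the Mellin transform of $P_{i\to k}$ that vanishes
as $N\to\infty$. The remainder is $-4C_i\ell\,\delta_{ik}$ plus a constant. The
pole $-P/\eps$ of $T_1$ and its region form fix its leading terms to be
$aT_{1,ik}\simeq S_i\delta_{ik}+V_{ik}$, with
\begin{equation}
S_i=4aC_i\,\frac{N^\eps-1}{\eps^2},\qquad V_{ik}=-\frac{aN^\eps}{\eps}\,p_{ik}.
\end{equation}
Expanding the exponential in $V$, with $\delta=S_g-S_q$, gives
\begin{equation}
T_{ik}\simeq\delta_{ik}e^{S_i}+V_{ik}\frac{e^{S_i}-e^{S_k}}{S_i-S_k},\qquad
T_{qq'}\simeq V_{qg}V_{gq'}\,e^{S_q}\,\frac{e^\delta-1-\delta}{\delta^2}.
\end{equation}

Mass factorization respects the weight, so it can be carried out on these terms
alone. At deficit zero, $e^{S_i}=\hat\Gamma_i\hat D_i$ with
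$\hat\Gamma_i=e^{4aC_i\ell/\eps}$ and $\hat D_i\to e^{2C_ix}$. Define
\begin{equation}
u=\eps\ell,\qquad y=4(C_i-C_k)x,\qquad \sigma=y\,\frac{e^u-1-u}{u^2},\qquad
\varphi=\frac{u}{1-e^{-u}}=\sum_{n\ge0}B_n\frac{(-u)^n}{n!},
\end{equation}
where $B_n$ are the Bernoulli numbers with $B_1=-1/2$. The suppressed terms of
deficit one obey $T_{ik}=\hat\Gamma_iD_{ik}+\Gamma_{ik}\hat D_k$, that is,
\begin{equation}
\label{eq:split}
\frac{D_{ik}}{\hat D_k}+\frac{\Gamma_{ik}}{\hat\Gamma_i}
=\frac{a\ell\,p_{ik}}{y}\,\varphi\,\big(e^{-y/u}-e^{\sigma}\big).
\end{equation}
The second term on the left consists of poles, so the coefficient of $u^0$ gives
$D_{ik}=-p_{ik}\Psi_{ik}/\ell$ at $\eps=0$. Here
\begin{equation}
\label{eq:Psi}
\Psi_{ik}(x)=\frac{e^{2C_ix}-e^{2C_kx}\,\cB\big(4(C_i-C_k)x\big)}{4(C_i-C_k)},
\qquad \cB(y)=\sum_{n\ge0}\frac{B_n\,y^n}{(n!)^2},
\end{equation}
and $\Psi_{ii}=xe^{2C_ix}$ is the limit of equal colour charges. The function
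$\cB$, and this result at the first power of $1/N$, are due to
Vogt~\cite{Vogt}.

For the flavour-changing element put $\Delta=C_A-C_F$, $y=4\Delta x$,
$E=\varphi e^{y/u}$ and $G=\varphi e^{-y/u}$. Subscripts $-$ and $+$ denote the
pole part and the regular part in $u$. We insert Eq.~\eqref{eq:split} in
$T_{qq'}=\hat\Gamma_qD_{qq'}+\Gamma_{qq'}\hat D_q+\Gamma_{qg}D_{gq'}$ and find
\begin{equation}
\frac{D_{qq'}}{\hat D_q}+\frac{\Gamma_{qq'}}{\hat\Gamma_q}
=\frac{p_{qg}p_{gq'}}{(4\Delta\ell)^2}
\Big[E_+\varphi e^\sigma-\varphi^2\Big(1+\frac yu+\sigma\Big)+E_-G_+\Big].
\end{equation}
At order $u^0$ the first two terms give $e^{y/2}\cB(-y)-1-3y/2$. The third gives
$I=\sum_{m\ge1}E_{-m}G_m$ in terms of Laurent coefficients. Since
$\partial_yE_m=E_{m+1}$ and $\partial_yG_m=-G_{m+1}$, its derivative telescopes
to $I'=E_0G_1=-\cB(-y)\cB'(y)$, and $I(0)=0$. Hence
$D_{qq'}=p_{qg}p_{gq'}\Omega/\ell^2$ with
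\begin{equation}
\label{eq:Omega}
\Omega(x)=\frac{e^{2C_Fx}}{16\Delta^2}
\Big[e^{y/2}\cB(-y)-1-\frac{3y}{2}-\int_0^ydt\,\cB'(t)\,\cB(-t)\Big].
\end{equation}

We finally invert the Mellin transform. At the highest logarithm, $\ell\to-L$ in
terms with a power of $1/N$, while $\ell^k\to(-1)^kkL^{k-1}/\ln(1/z)$. The latter
terms cancel against the corresponding part of
$p_{ii}(z)=P_{i\to i}(z)-4C_i/\ln(1/z)$. From now on $x=aL^2$, and for $z<1$
\begin{equation}
\label{eq:DLL}
D_{ik}\simeq P_{i\to k}(z)\,\frac{\Psi_{ik}(x)}{L},\qquad
D_{qq'}\simeq\Pi(z)\,\frac{\Omega(x)}{L^2}.
\end{equation}
The bound on the deficits also shows that $D_m=\cO(L^{2m-1})$ for all $m$.

\section{Results}

In this section $z_a,z_b<1$. We need the highest logarithm of a convolution. Let
$f$ and $g$ have at most simple poles at $\zb=0$, with residues $\hat f$ and
$\hat g$. The two ends of the convolution integral give
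\begin{equation}
\label{eq:conv}
[fL^m]_+\otimes[gL^n]_+=L^{m+n+1}
\Big(\frac{\hat f\,g}{m+1}+\frac{\hat g\,f}{n+1}\Big)+\cO(L^{m+n}).
\end{equation}
If both residues vanish, the highest term is $L^{m+n}f\otimes g$.

Since $K_0\propto\delta(1-z_b)$, Eq.~\eqref{eq:main} reads
\begin{equation}
\label{eq:rec}
C_n=\sum_{m=1}^{n-1}D_{n-m}\oa K_m+L^{n-1}k_n+\cO(L^{n-2}).
\end{equation}
The sum contains only Drell-Yan and DIS results of order below $n$. It fixes
$c_{n,k}$ for all $k\ge n$, and $k_n$ adds $c_{n,n-1}$. By Eq.~\eqref{eq:conv},
the term with $K_m$ is $\cO(L^{2n-m-1})$. So $C_n=\cO(L^{2n-2})$, and at any
order the three highest logarithms involve only $K_1$, $K_2$ and $k_3$.

At N$^3$LO and N$^4$LO we obtain
\begin{align}
\label{eq:N3LO}
C_3&=D_1\oa C_2+(D_2-D_1\otimes D_1)\oa C_1+L^2k_3+\cO(L),\\
\label{eq:N4LO}
C_4&=D_3\oa K_1+D_2\oa K_2+D_1\oa[L^2k_3]_++\cO(L^3).
\end{align}
The functions $K_1=C_1-D_1\oa C_0$ and $K_2=C_2-D_1\oa K_1-D_2\oa C_0$, including
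their endpoint distributions, follow from the NNLO result~\cite{ADMP}. They
supply $k_1$ and $k_2$, and $k_3$ is then given by Eqs.~\eqref{eq:k23}
and~\eqref{eq:u3}. Equation~\eqref{eq:N3LO} determines the coefficients of $L^4$,
$L^3$ and $L^2$ at N$^3$LO. It is the Drell-Yan counterpart, in solved form, of
the Higgs result of Ref.~\cite{DMP}. Equation~\eqref{eq:N4LO} determines the
coefficients of $L^6$, $L^5$ and $L^4$ at N$^4$LO. Both hold in all partonic
channels, exactly in $z_a$ and $z_b$. They require only one-dimensional
convolutions of published functions and no new loop or phase-space integral.

The leading logarithm can be made explicit at all orders. It comes from
$D\oa aK_1$ alone, and $K_1=C_1$ for $z_b<1$. The residue of $C_{1,kj}$ at
$\zb=0$ is $e_k^2P_{j\to\bar k}(z_b)$ if $k$ is a quark or antiquark, and zero if
it is a gluon. In Eq.~\eqref{eq:DLL} only the diagonal entries have a residue,
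proportional to $4C_i$. The first term of Eq.~\eqref{eq:conv} and the unit term
of $D$ thus multiply $C_{1,ij}$ by
\begin{equation}
1+\sum_{m\ge1}\frac{4C_i}{2m}\,\frac{(2C_i)^{m-1}}{(m-1)!}\,x^m=e^{2C_ix}.
\end{equation}
Adding the second term of Eq.~\eqref{eq:conv}, we find
\begin{equation}
\label{eq:LL}
\sum_{n\ge1}a^nL^{2n-2}\,c_{n,2n-2}\big|_{ij}
=a\,e^{2C_ix}\,J\cV_{0,ij}+a\,\Psi_{iq}(x)\,\Lambda_{ij},\qquad
\Lambda_{ij}=\sum_ke_k^2\,P_{i\to k}(z_a)P_{j\to\bar k}(z_b),
\end{equation}
where $k$ runs over quarks and antiquarks. The NLO function is dressed by the
Sudakov factor of the parton at threshold. The second term describes one
splitting on each beam, and it is the only one in the $gg$ channel. The required
expansions are
\begin{equation}
\label{eq:exp}
\Psi_{gq}=x+\frac{C_A+5C_F}{3}x^2+\frac{C_A^2+5C_F^2}{3}x^3+\dots,\qquad
\Omega=\frac{x^2}{2}+\frac{7C_A+11C_F}{18}x^3+\dots,
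\end{equation}
and $\Psi_{qg}$ follows from $\Psi_{gq}$ by $C_A\leftrightarrow C_F$.
Table~\ref{tab} lists the resulting N$^3$LO and N$^4$LO coefficients.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
\hline
Channel $ij$ & N$^3$LO, $c_{3,4}$ & N$^4$LO, $c_{4,6}$\\ \hline
$q\bar q$, $qg$ & $2C_F^2\,J\cV_0+2C_F\,\Lambda$
 & $\frac43C_F^3\,J\cV_0+2C_F^2\,\Lambda$\\
$gq$ & $2C_A^2\,J\cV_0+\frac13(C_A+5C_F)\Lambda$
 & $\frac43C_A^3\,J\cV_0+\frac13(C_A^2+5C_F^2)\Lambda$\\
$gg$ & $\frac13(C_A+5C_F)\Lambda$ & $\frac13(C_A^2+5C_F^2)\Lambda$\\ \hline
\end{tabular}
\caption{\label{tab}Coefficients of the highest power of $\ln(1-z_a)$, exact in
$z_a$ and $z_b$. The first parton belongs to beam $a$. The functions $\cV_0$ and
$\Lambda$ of each channel are given in Eqs.~\eqref{eq:tree} and~\eqref{eq:LL}.}
\end{table}

Equation~\eqref{eq:LL} vanishes in the channel $qq'$, where $q'$ is a quark or
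antiquark of another flavour. There the leading logarithm is $L^{2n-3}$, so only
$K_1$ and $K_2$ can contribute. Because $u_2=0$, Eq.~\eqref{eq:k23} gives
$k_{2,qq'}=C_{1,qg}\ob P_{q\to g}$, whose residue is $e_q^2\Pi(z_b)$. Three
products reach $L^{2n-3}$:
\begin{equation}
D_{qq}\oa K_{2,qq'},\qquad D_{qg}\oa K_{1,gq'},\qquad
D_{q\bar q'}\oa K_{1,\bar q'q'} .
\end{equation}
The product $D_{qg}\oa K_{2,gq'}$ is one logarithm lower, since neither factor
has a pole at $\zb=0$. The remaining products with $K_2$ contain an entry of $D$
with deficit at least two, and are lower as well. Applying Eq.~\eqref{eq:conv},
we get
\begin{equation}
\label{eq:qq}
\sum_{n\ge2}a^nL^{2n-3}\,c_{n,2n-3}\big|_{qq'}
=\frac aL\Big[xe^{2C_Fx}\Big(Z_1+\frac x2Z_2\Big)
+\Psi_{qg}(x)\,Z_3+\Omega(x)\,Z_4\Big],
\end{equation}
with
\begin{equation}
\begin{aligned}
Z_1&=C_{1,qg}\ob P_{q\to g}, & Z_2&=e_q^2\,P_{q\to q}(z_a)\,\Pi(z_b),\\
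Z_3&=P_{q\to g}\oa C_{1,gq'},\qquad & Z_4&=e_{q'}^2\,\Pi(z_a)\,P_{q\to q}(z_b).
\end{aligned}
\end{equation}
The N$^3$LO and N$^4$LO terms are
\begin{align}
\label{eq:qq3}
c_{3,3}&=2C_FZ_1+\tfrac12Z_2+\tfrac13(5C_A+C_F)Z_3+\tfrac12Z_4,\\
c_{4,5}&=2C_F^2Z_1+C_FZ_2+\tfrac13(5C_A^2+C_F^2)Z_3
+\tfrac1{18}(7C_A+11C_F)Z_4 .
\end{align}

We have checked the closed forms analytically in three ways. First,
Eqs.~\eqref{eq:DLL} and~\eqref{eq:exp} reproduce the leading large-$z$ logarithms
of the three-loop coefficient functions of $F_2$~\cite{VVM}. These are
$\frac23n_f(C_A^2+5C_F^2)L^5$ for the gluon and $\frac{856}{81}n_f(1-z)L^4$ for
the pure singlet in SU(3).

Second, in the double soft limit the $q\bar q$ entries of Table~\ref{tab} become
$40C_F^3$ and $\frac{112}{3}C_F^4$, times $e_q^2/[(1-z_a)(1-z_b)]$. This agrees
with the soft exponential $\exp[2aC_F\ln^2(N_aN_b)]$~\cite{soft}.

Third, we can test the pole at $z_b=1$, a limit in which we never expanded. The
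evolution equation of leading-power factorization on beam $b$~\cite{LMT,DMV}
requires its residue to be $e_j^2[P(a)\otimes D]_{i\bar\jmath}$ at the highest
power of $L$. Here $D$ appears because it gives the leading logarithms of the
$\delta(1-z_b)$ term. We make the comparison at the lowest power of $\zb$.

For $gq$, the resummed splitting function is
$aP_{g\to q}\cB(4\Delta x)$~\cite{Vogt}. In units of $ae_q^2P_{g\to q}$, the
required residue is then $e^{2C_Fx}\cB(4\Delta x)+4C_A\Psi_{gq}$.
Equation~\eqref{eq:LL} gives $e^{2C_Ax}+4C_F\Psi_{gq}$. By Eq.~\eqref{eq:Psi} the
two agree to all orders.

For $qq'$ at N$^3$LO, Eq.~\eqref{eq:qq3} has the residue $(5C_A+7C_F)/3$ in units
of $e_{q'}^2\Pi L^3$. The evolution equation requires
\begin{equation}
-\tfrac23\Delta+2\Delta+\tfrac13(C_A+5C_F)+2C_F ,
\end{equation}
which is the same number. The first term is the three-loop pure-singlet splitting
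function~\cite{VMV}. The others are the two-loop $q\to g$ splitting function
times $D_1$, and the one-loop $q\to g$ and $q\to q$ splitting functions times
$D_2$. At N$^4$LO the same comparison requires the $L^5$ term of the four-loop
pure-singlet splitting function to vanish, as predicted in Ref.~\cite{SMVV}.

\section{Conclusion and outlook}

We have shown, from mass factorization and the expansion by regions, that the
Drell-Yan rapidity distribution is a convolution of DIS coefficient functions
with a single-logarithmic series. This holds at every order and at every power of
$1-z_a$. It extends the analytic description of the distribution from its
singular terms to its regular part. The three highest logarithms at N$^3$LO and
N$^4$LO are given by Eqs.~\eqref{eq:N3LO} and~\eqref{eq:N4LO}, and the leading
logarithms at all orders by Eqs.~\eqref{eq:LL} and~\eqref{eq:qq}.

These results are not a complete N$^4$LO calculation, and they do not replace the
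numerical N$^3$LO prediction of Ref.~\cite{Chen}. The coefficients of $L$ and
$L^0$ in the regular part at N$^3$LO remain undetermined. We have left the lower
logarithms in Eqs.~\eqref{eq:N3LO} and~\eqref{eq:N4LO} as convolution formulas,
and we have not assessed their numerical size.

Equation~\eqref{eq:lemma} shows what is still needed for the analytic N$^3$LO
result. The coefficient of $L$ requires only regions with at most two non-hard
momenta, so triple-real emission is needed only for the term without logarithms.
Since Eq.~\eqref{eq:main} does not depend on the couplings of the produced boson,
it also applies to $W$, $Z$ and Higgs production. The combination with the
singular terms of Ref.~\cite{DMV}, for use in PDF fits at large rapidity, is a
natural next step.

\begin{thebibliography}{99}
\bibitem{AEM} G.~Altarelli, R.~K.~Ellis and G.~Martinelli, Nucl.\ Phys.\ B
\textbf{157}, 461 (1979).
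\bibitem{ADMP} C.~Anastasiou, L.~Dixon, K.~Melnikov and F.~Petriello, Phys.\
Rev.\ Lett.\ \textbf{91}, 182002 (2003); Phys.\ Rev.\ D \textbf{69}, 094008
(2004).
\bibitem{DDM} C.~Duhr, F.~Dulat and B.~Mistlberger, arXiv:2001.07717.
\bibitem{Chen} X.~Chen, T.~Gehrmann, N.~Glover, A.~Huss, T.-Z.~Yang and
H.~X.~Zhu, arXiv:2107.09085.
\bibitem{fid} X.~Chen et al., arXiv:2203.01565; T.~Neumann and J.~Campbell,
arXiv:2207.07056.
\bibitem{soft} S.~Catani and L.~Trentadue, Nucl.\ Phys.\ B \textbf{327}, 323
(1989); V.~Ravindran, J.~Smith and W.~L.~van Neerven, hep-ph/0608308.
\bibitem{NSV} A.~H.~Ajjath, P.~Mukherjee, V.~Ravindran, A.~Sankar and S.~Tiwari,
arXiv:2010.00079.
\bibitem{LMT} G.~Lustermans, J.~K.~L.~Michel and F.~J.~Tackmann,
arXiv:1908.00985.
\bibitem{EMV} M.~A.~Ebert, B.~Mistlberger and G.~Vita, arXiv:2006.03055.
\bibitem{DFRT} L.~De Ros, S.~Forte, G.~Ridolfi and D.~M.~Tagliabue,
arXiv:2601.04309.
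\bibitem{DMV} F.~Devoto, B.~Mistlberger and G.~Vita, arXiv:2610.22533.
\bibitem{DMP} F.~Dulat, B.~Mistlberger and A.~Pelloni, arXiv:1810.09462.
\bibitem{MV} S.~Moch and A.~Vogt, arXiv:0909.2124.
\bibitem{SMVV} G.~Soar, S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt,
arXiv:0912.0369.
\bibitem{Vogt} A.~Vogt, arXiv:1005.1606.
\bibitem{ASV} A.~A.~Almasy, G.~Soar and A.~Vogt, arXiv:1012.3352.
\bibitem{Beneke} M.~Beneke et al., arXiv:2008.04943.
\bibitem{incl} N.~A.~Lo Presti, A.~A.~Almasy and A.~Vogt, arXiv:1407.1553;
M.~van Beekveld, L.~Vernazza and C.~D.~White, arXiv:2109.09752.
\bibitem{VVM} J.~A.~M.~Vermaseren, A.~Vogt and S.~Moch, hep-ph/0504242.
\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, arXiv:0812.4168.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, hep-ph/9711391.
\bibitem{amps} L.~W.~Garland, T.~Gehrmann, E.~W.~N.~Glover, A.~Koukoutsakis and
E.~Remiddi, hep-ph/0112081 and hep-ph/0206067; T.~Gehrmann and E.~Remiddi,
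hep-ph/0207020; for the loop-induced $gg$ channel, J.~J.~van der Bij and
E.~W.~N.~Glover, Nucl.\ Phys.\ B \textbf{313}, 237 (1989).
\bibitem{GHM} T.~Gehrmann, T.~Huber and D.~Ma\^itre, hep-ph/0507061.
\bibitem{VMV} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, hep-ph/0404111.
\end{thebibliography}

\end{document}
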